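# A short proof of Schemeil's theorem on the Balmer spectrum of real quadrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schemeil computed the Balmer spectrum of the category of mod 2 Voevodsky motives generated by quadrics over a real closed field. We give a short proof. One elementary criterion, proved by killing homotopy groups, is applied to a table of monomial subrings of $\mathbb F_2[\rho^{\pm1},\tau^{\pm1}]$. It yields every prime together with its generators, and the topology follows. No change of base field, weight structure or tensor-nilpotence estimate is needed.

## 1. Introduction

Let $F$ be a real closed field. Let $\mathcal K=\mathrm{DQM}_{\mathrm{gm}}(F;\mathbb F_2)$ be the thick tensor subcategory of $\mathrm{DM}(F;\mathbb F_2)$ generated by the Tate motives and the motives of smooth projective quadrics. *Ideal* means thick tensor ideal of $\mathcal K$, and $\langle\,\cdot\,\rangle$ denotes the ideal generated by a set of objects.

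Let $\rho=\{-1\}\in H^{1,1}(F;\mathbb F_2)$ and $\tau\in H^{0,1}(F;\mathbb F_2)$ be the nonzero classes. For $n\ge1$, let $M_n$ and $N_n$ be the Rost motive and the reduced Rost motive of the symbol $\rho^n$ (recalled in §4). Put $M_0=0$ and $N_0=\operatorname{cone}(\tau)$.

**Theorem** (Schemeil [Sch]).

1. *The primes of $\mathcal K$ are the following pairwise distinct ideals, where $1\le n<\infty$:*
$$\mathfrak p_{n,0}=\langle M_{n-1},N_n\rangle,\qquad \mathfrak p_{n,1}=\langle M_{n-1},N_{n-1}\rangle,$$
$$\mathfrak p_{\infty,0}=\langle M_1,M_2,\dots\rangle,\qquad \mathfrak p_{\infty,1}=\langle\operatorname{cone}\rho\rangle,\qquad \mathfrak p_{\infty,2}=\langle\operatorname{cone}\rho,\operatorname{cone}\tau\rangle .$$

2. *The prime $\mathfrak p_{\infty,2}$ contains all the others. The only further strict inclusions are*
$$\mathfrak p_{n,0}\subset\mathfrak p_{n,1},\qquad \mathfrak p_{n,0}\subset\mathfrak p_{n+1,1},\qquad \mathfrak p_{\infty,0}\subset\mathfrak p_{\infty,1}.$$

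3. *A subset $Z\subseteq\operatorname{Spc}\mathcal K$ is closed if and only if it is specialisation closed and either is finite or contains $\mathfrak p_{\infty,0}$.*

*In particular, $\operatorname{Spc}\mathcal K$ is countably infinite, non-Noetherian and of Krull dimension $2$.*

A prime specialises to the primes it contains. With specialisation going upwards, the space consists of the generic point $\mathfrak p_{\infty,2}$ lying below all of the following:

```
p(∞,0)     ···    p(3,0)    p(2,0)    p(1,0)
  |             /    |    /    |    /    |
p(∞,1)     ···    p(3,1)    p(2,1)    p(1,1)
```

### Previous work

With finite coefficients, Gallauer [Ga] computed the spectrum of Tate motives over algebraically closed fields. Balmer and Gallauer [BG1] computed that of Artin–Tate motives over real closed fields, and Sparks [Sp] treated isotropic Tate motives. Schemeil and Sparks [SS] have since computed the Tate and Artin–Tate spectra over all fields of characteristic different from that of the coefficients. For quadrics they quote [Sch], which contains the only proof of the Theorem known to me. That proof has four stages.

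- It passes to the function fields of Pfister quadrics and bounds their Milnor K-theory.
- It constructs a jointly conservative family of functors and applies the surjectivity theorem of [BCHS].
- It computes the spectra of the target categories. This uses [Ga], several weight structures, monoidal weight complex functors, and five tensor-nilpotence arguments, one of which rests on [Sp].
- It finds generators of the primes by further vanishing estimates, and deduces the specialisations and the topology.

### What is new

The Theorem, including the list of generators, is Schemeil's. The proof given here is new. It replaces the four stages by two propositions.

- **Proposition 1** recognises a prime ideal $I$ from the bigraded endomorphism ring of the unit in $\mathcal K/I$. It handles all five types of point.
- **Proposition 3** finds these rings over $F$ itself. The ring at $\mathfrak p_{n,0}$ comes from one Mayer–Vietoris sequence.

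The substantial motivic inputs are the Milnor conjecture, Rost's decomposition of quadrics, and Vishik's computation of the ring attached to a pure symbol. All three are also inputs of [Sch], and none concerns tensor ideals. We use no result of [Sch] and no previously computed Balmer spectrum.

Several ideas are borrowed. The use of $M_n$ and $N_n$ as test objects is due to Vishik [Vi2]. Classifying thick subcategories by means of field objects is the method of [HS] and [HPS]; it is applied to regular rings in [DS], but most of our rings are singular. Steps 1 and 3 of §3 are versions of the classical Postnikov arguments (compare [DGI]). The cover in Proposition 3 resembles the covers used in [BG2].

## 2. Conventions

The category $\mathcal K$ is rigid. It is the compact part of the localising subcategory $\mathcal T\subseteq\mathrm{DM}(F;\mathbb F_2)$ that it generates.

For $v=(q,p)\in\mathbb Z^2$ put
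$$S^v=\mathbf 1(q)[p],\qquad \pi_vX=\operatorname{Hom}(S^v,X),\qquad \pi_*X=\bigoplus_v\pi_vX .$$
A *twist* of $X$ is an object $S^v\otimes X$. We write $\sigma=(0,1)$, so that $S^\sigma=\mathbf 1[1]$. We use the following standard facts.

**(T1)** [Ba1] The sets $U(A)=\{\mathfrak p: A\in\mathfrak p\}$, for $A\in\mathcal K$, form a basis of open sets of $\operatorname{Spc}\mathcal K$. The closure of $\mathfrak q$ is $\{\mathfrak p:\mathfrak p\subseteq\mathfrak q\}$. By rigidity every ideal is radical, hence is the intersection of the primes containing it.

**(T2)** [Ne], [BF, §§3–5] Each ideal $I$ has a triangle $e_I\to\mathbf 1\to f_I$ in $\mathcal T$, characterised by $e_I\in\operatorname{Loc}(I)$ and $f_I\otimes I=0$. The category $\mathcal T_I=f_I\otimes\mathcal T$ is a rigidly-compactly generated tensor triangulated category with unit $f_I$. The functor $f_I\otimes-$ embeds $\mathcal K/I$ fully faithfully in its compact objects. We have $f_I\otimes f_J=f_{\langle I,J\rangle}$. If $I\otimes J=0$, the natural maps form a Mayer–Vietoris triangle
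$$\mathbf 1\to f_I\oplus f_J\to f_{\langle I,J\rangle}\to\mathbf 1[1].$$

Let $R_I=\pi_*f_I$, the bigraded endomorphism ring of the unit of $\mathcal K/I$. It is commutative, since the $S^v$ have no nontrivial automorphisms in $\mathcal K$. A homogeneous $y\in R_I$ has a cone in $\mathcal K/I$. We say that $y$ is *invertible at* a prime $\mathfrak p\supseteq I$ if its image in $R_{\mathfrak p}$ is invertible. Equivalently, $\operatorname{cone}(y)\in\mathfrak p$.

**(T3)** [Ba2, §3] If $B\in\mathcal K$ is isomorphic to $\operatorname{cone}(y)$ in $\mathcal K/I$, then $R_{\langle I,B\rangle}=R_I[y^{-1}]$. Indeed, $f_{\langle I,B\rangle}$ is the mapping telescope of $y$.

Call $A\in\mathcal K$ *Tate modulo $I$* if $f_I\otimes A$ lies in the thick subcategory generated by the twists of $f_I$. Such objects form a thick tensor subcategory of $\mathcal K$.

A *graded field* is a nonzero commutative graded ring in which every nonzero homogeneous element is invertible. Every graded module over it has a homogeneous basis.

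## 3. A criterion for primality

**Proposition 1.** *Let $I$ be an ideal, and let $w:\mathbb Z^2\to\mathbb Z$ be a homomorphism, called the weight, with $w(\sigma)\ge-1$. Suppose that $R_I$ is generated by a graded subfield $k$ concentrated in weight $0$ and by finitely many homogeneous elements $y_1,\dots,y_r$ of positive weight. Then:*

1. *There is a prime $\mathfrak p\supseteq I$ at which no $y_j$ is invertible.*
2. *If $\mathfrak p$ is such a prime and $A\in\mathfrak p$ is Tate modulo $I$, then $A\in I$.*

*In particular, if all objects of $\mathcal K$ are Tate modulo $I$, then $I$ is prime, and it is the only prime as in (1).*

**Proof.** We work in $\mathcal T_I$ and omit $f_I\otimes-$ from the notation. Recall that $\pi_*$ detects isomorphisms in the localising subcategory generated by the $S^v$. Put
$$C=\operatorname{cone}(y_1)\otimes\dots\otimes\operatorname{cone}(y_r).$$

Let $A\neq0$ be Tate. Since $R_I$ is graded Noetherian, $\pi_*A$ is a nonzero finitely generated module. Its weights are therefore bounded below, so no $y_j$ acts surjectively on it. Thus $A\otimes\operatorname{cone}(y_j)$ is again a nonzero Tate object. Repeating the argument gives
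$$A\otimes C\ne0. \tag{3.1}$$
In particular $C\neq0$. By (T1), some prime containing $I$ omits $C$. This proves (1).

For (2) we construct a residue field object.

*Step 1: there is a map $\eta:\mathbf 1\to K$ with $\pi_*K$ free over $k$ on $\eta$.*

Put $K_0=\mathbf 1$. Given $K_i$, choose a homogeneous $k$-basis of the part of $\pi_*K_i$ of weight $\ge1$. It defines a triangle
$$P_i\to K_i\to K_{i+1}\to P_i[1],$$
where $P_i$ is a sum of objects $S^v$ with $w(v)\ge1$. The module $\pi_*P_i$ vanishes in weights $\le0$. The map $\pi_*P_i\to\pi_*K_i$ is bijective in weight $1$ and surjective in all weights $\ge1$. Consider the exact sequence
$$\pi_vP_i\to\pi_vK_i\to\pi_vK_{i+1}\to\pi_{v-\sigma}P_i\to\pi_{v-\sigma}K_i .$$
If $w(v)\ge1$, the second map is zero. If $w(v)\le0$, the first group is zero, and the last map is injective because $w(v-\sigma)\le1$. In that case the second map is bijective. Hence $K=\operatorname{hocolim}K_i$ is as required.

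For any $X\in\mathcal T_I$ we have:

- **(a)** If $\pi_*X$ vanishes in weights $\ge1$, then every map $\mathbf 1\to X$ extends along $\eta$.
- **(b)** If $\pi_*X$ vanishes in weights $\ge0$, then $\operatorname{Hom}(K,X)=0$.

In (a), $\operatorname{Hom}(P_i,X)=0$, so the map extends successively over the $K_i$, and hence over $K$. In (b), $\operatorname{Hom}(P_i[1],X)=0$ because $w(\sigma)\geq-1$. Therefore $\operatorname{Hom}(K_i,X)=0$ by induction, and the tower $\operatorname{Hom}(K_i[1],X)$ has surjective transition maps. Both outer terms of the Milnor sequence for $\operatorname{Hom}(K,X)$ vanish.

*Step 2: if $A$ is Tate, then $A\otimes K$ is a direct sum of twists of $K$.*

By (b), the internal hom $[K,K]$ satisfies
$$\pi_v[K,K]=\operatorname{Hom}(K,S^{-v}\otimes K)=0\qquad\text{for }w(v)\ge1.$$
Apply (a) to the map $\mathbf 1\to[K,K]$ given by the identity. We obtain $\mu:K\otimes K\to K$ with $\mu\circ(K\otimes\eta)=\mathrm{id}$. So every class $z:S^v\to A\otimes K$ extends to a map
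$$(A\otimes\mu)\circ(z\otimes K):\ S^v\otimes K\to A\otimes K.$$
Let $z$ run through a homogeneous $k$-basis of $\pi_*(A\otimes K)$. The resulting map $\bigoplus S^v\otimes K\to A\otimes K$ is bijective on $\pi_*$, hence is an isomorphism.

*Step 3: $C$ is a finite iterated extension of twists of $K$.*

The module $\pi_*C$ is finitely generated and is killed by each $y_j^2$. So it has finite dimension over $k$. Choose a nonzero class $S^v\to C$ of maximal weight. By (a) it extends to $S^v\otimes K\to C$. This map is injective on $\pi_*$, so $\pi_*$ of its cone has smaller dimension. Repeat with the cone until the dimension is zero.

*Conclusion.* Let $\mathfrak p$ and $A$ be as in (2), and suppose $A\notin I$. By (3.1) and Step 3, $A\otimes K\neq0$. By Step 2, some twist of $K$ is then a summand of $A\otimes K$. Since $f_{\mathfrak p}\otimes A=0$, we get $f_{\mathfrak p}\otimes K=0$. Step 3 now gives $f_{\mathfrak p}\otimes C=0$, that is, $C\in\mathfrak p$. As $\mathfrak p$ is prime, it contains some $\operatorname{cone}(y_j)$. This is a contradiction. ∎

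## 4. The rings

### Motivic input

For $n\geq1$, let $Q_n$ be the Pfister quadric of $\rho^n$, defined by the sum of $2^n$ squares. Put $d_n=2^{n-1}-1$. Let $\mathcal X_n$ be the motive of the Čech simplicial scheme of $Q_n$, and let $\tilde{\mathcal X}_n=\operatorname{cone}(\mathcal X_n\to\mathbf 1)$.

**(M1)** (Voevodsky [Vo].) The ring $\pi_*\mathbf 1$ is the polynomial ring $\mathbb F_2[\rho,\tau]$, with $\deg\rho=(-1,-1)$ and $\deg\tau=(-1,0)$.

**(M2)** (Rost [Ro]; see also [KM] and [Vo, §4].) The Rost motive $M_n$ is a summand of $M(Q_n)$, and the structure map of $Q_n$ factors through a map $M_n\to\mathbf 1$. The motive of every smooth projective quadric over $F$ is a sum of twists of $\mathbf 1$ and of the $M_n$. (An anisotropic form over $F$ is a sum of squares up to sign, and is therefore excellent.)

Let $L_n=\operatorname{cone}(M_n\to\mathbf 1)$. The canonical map and the fundamental class of $M_n$ give maps
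$$\mathbf 1\xrightarrow{\ a_n\ }L_n\xleftarrow{\ b_n\ }\mathbf 1(d_n)[2d_n+1],\qquad \operatorname{cone}(a_n)=M_n[1].$$
We put $N_n=\operatorname{cone}(b_n)$. Up to shift, this is the object $\tilde M_n$ of [Sch]. The Rost triangle $\mathcal X_n(d_n)[2d_n]\to M_n\to\mathcal X_n$ of [Vo, Theorem 4.4] says that $b_n\otimes\mathcal X_n$ is invertible. As $M_n\otimes\mathcal X_n\cong M_n$, this gives
$$M_n\otimes N_n=0;$$
see [Vi1, proof of Theorem 3.5] or [Vi2, §2.1].

**(M3)** (Vishik [Vi1, Theorem 3.5], for the symbol $\rho^n$.) As an $\mathbb F_2[\rho]$-algebra, the bigraded endomorphism ring of $\tilde{\mathcal X}_n$ is
$$\mathbb F_2[\rho,r_0,\dots,r_{n-1}]\big/\big(r_i^2-\rho\, r_{i+1}: 0\le i\le n-2\big),\qquad \deg r_i=(2^i-1,\,2^{i+1}-1).$$

The next lemma is standard; we include a proof.

**Lemma 2.** *For $n\geq1$ we have $\langle M_{n-1}\rangle\subseteq\langle M_n\rangle\subseteq\langle\operatorname{cone}\rho\rangle$ and $f_{\langle M_n\rangle}=\tilde{\mathcal X}_n$.*

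**Proof.** Let $1\le m\le n$. Since $Q_m\subseteq Q_n$, the structure map $M(Q_m)\to\mathbf 1$ factors through $M_n$. After tensoring with $M(Q_m)$, this map is split by the diagonal. So $M(Q_m)$ is a retract of $M(Q_m)\otimes M_n$ and lies in $\langle M_n\rangle$. This gives the first inclusion. It also gives $\mathcal X_n\in\operatorname{Loc}\langle M_n\rangle$, because $\mathcal X_n$ is built from positive tensor powers of $M(Q_n)$. Since $\tilde{\mathcal X}_n\otimes M(Q_n)=0$, (T2) shows that $f_{\langle M_n\rangle}=\tilde{\mathcal X}_n$.

The symbol $\rho^n$ vanishes at the generic point of its Pfister quadric [Vo, §4]. Motivic cohomology of a local ring of a smooth variety injects into that of the function field [MVW, Theorem 11.3]. So $\rho^n$ vanishes on the members of a finite open cover of $Q_n$. If $\rho^n$ vanishes on an open set $V$, then the diagonal of $V$ shows that $\rho^n\otimes M(V)=0$. By Zariski Mayer–Vietoris, the telescope $\mathbf 1[\rho^{-1}]=f_{\langle\operatorname{cone}\rho\rangle}$ therefore kills $M(Q_n)$. Hence $M_n\in\langle\operatorname{cone}\rho\rangle$. ∎

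### Monomials

By (M1) and (T3),
$$R_{\mathfrak p_{\infty,1}}=\mathbb F_2[\rho^{\pm1},\tau],\qquad R_{\mathfrak p_{\infty,2}}=\Lambda:=\mathbb F_2[\rho^{\pm1},\tau^{\pm1}].$$
The ring $\Lambda$ has exactly one nonzero element in each bidegree. So every graded subgroup of $\Lambda$ is spanned by monomials. From now on, $\mathbb F_2[\dots]$ denotes the *subring of $\Lambda$* generated by the listed elements. Put
$$x_0=\tau,\qquad x_n=\tau^{2^{n-1}}\rho^{\,1-2^n}\quad(n\ge1).$$
For $n\geq1$ we have $\deg x_n=(d_n,2d_n+1)$. In particular $\deg x_1=\sigma$. Moreover
$$x_0=\rho\, x_1,\qquad x_i^2=\rho\, x_{i+1}\quad(i\ge1). \tag{4.1}$$
For $n\ge0$, define a weight $w_n$ by $w_n(\rho)=2^n$ and $w_n(\tau)=2^{n+1}-2$. Then $w_n(x_i)=2^n-2^i$ for $i\ge1$. Hence
$$w_n(x_i)\text{ has the sign of }n-i\text{ for all }i\ge0,\qquad w_n(\sigma)=2^n-2. \tag{4.2}$$

**Proposition 3.** *The natural maps to $\Lambda$ give the following identifications.*

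1. *For $n\ge0$, the ring $R_n:=R_{\langle M_n\rangle}$ is $\mathbb F_2[\rho,x_0,\dots,x_n]$. Modulo $\langle M_n\rangle$, we have $N_n\cong\operatorname{cone}(x_n)$.*
2. *For $n\geq1$, the ring $R_{\mathfrak p_{n,0}}$ is $\mathbb F_2[\rho,x_0,\dots,x_{n-1},x_n^{-1}]$. Modulo $\mathfrak p_{n,0}$, the object $M_n$ is a twist of $\operatorname{cone}(x_n^{-1})$.*
3. *For $n\geq1$, the ring $R_{\mathfrak p_{n,1}}$ is $R_{n-1}[x_{n-1}^{-1}]$.*

**Proof.** For $n=0$, (1) holds by (M1) and the definitions. Let $n\ge1$.

By Lemma 2, $R_n$ is the ring in (M3). It is obtained from the polynomial ring on $\rho$ and $r_{n-1}$ by successively adjoining square roots. So it is free over $\mathbb F_2[\rho]$ and embeds in $R_n[\rho^{-1}]$. By (T3) and Lemma 2,
$$R_n[\rho^{-1}]=R_{\mathfrak p_{\infty,1}}\subset\Lambda.$$
By degree, $r_i$ maps to $x_{i+1}$. Since $x_0=\rho x_1$, this identifies $R_n$. Note that $x_n\notin R_{n-1}$, because $w_{n-1}$ is nonnegative on $R_{n-1}$ and negative on $x_n$.

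Modulo $\langle M_n\rangle$ the map $a_n$ is invertible. So $N_n\cong\operatorname{cone}(z)$ with $z=a_n^{-1}b_n\in R_n$. By degree, $z$ is $0$ or $x_n$.

Put $B=R_{\mathfrak p_{n,0}}$. Tensor the Mayer–Vietoris triangle of $\langle M_n\rangle$ and $\langle N_n\rangle$ with $f_{\langle M_{n-1}\rangle}$, and apply $\pi_*$. Since $R_{n-1}\to R_n$ is injective, we get a short exact sequence
$$0\to R_{n-1}\to R_n\oplus B\to R_n[z^{-1}]\to0. \tag{4.3}$$
If $z=0$, the last term vanishes and $R_{n-1}\to R_n$ is onto, which is false. So $z=x_n$. This proves (1), and (3) follows by (T3).

Exactness of (4.3) and injectivity of $R_{n-1}\to R_n$ show that $B$ embeds in $R_n[x_n^{-1}]\subset\Lambda$, with
$$R_n\cap B=R_{n-1}.$$
Modulo $\mathfrak p_{n,0}$ the map $b_n$ is invertible. So $b_n^{-1}a_n$ defines an element of $B$ whose cone is a twist of $M_n$. Its image in $\Lambda$ is $z^{-1}=x_n^{-1}$. Thus $B$ contains $R_{n-1}$ and $x_n^{-1}$. Conversely, every monomial of $B$ has the form $m\,x_n^j$ with $m\in R_{n-1}$ and $j\in\mathbb Z$. If $j\ge0$, it lies in $R_n\cap B=R_{n-1}$. So $R_{n-1}$ and $x_n^{-1}$ generate $B$, which proves (2). ∎

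The relations (4.1) have the following consequence for a prime $\mathfrak p$.

> **(∗)** If $M_{i+1}\in\mathfrak p$ and $x_i$ is invertible at $\mathfrak p$, then $\rho$ and $x_{i+1}$ are invertible at $\mathfrak p$.

**Lemma 4.**

1. *$N_n\in\langle N_{n-1}\rangle$ for all $n\ge1$.*
2. *Every object of $\mathcal K$ is Tate modulo each of $\mathfrak p_{n,0}$, $\mathfrak p_{n,1}$, $\mathfrak p_{\infty,1}$ and $\mathfrak p_{\infty,2}$.*
3. *Each object of $\mathcal K$ is Tate modulo $\langle M_n\rangle$ for all sufficiently large $n$.*

**Proof.** (1) By (T1), it suffices to show that a prime $\mathfrak p$ containing $N_{n-1}$ contains $N_n$. If $M_n\notin\mathfrak p$, this follows from $M_n\otimes N_n=0$. If $M_n\in\mathfrak p$, it follows from Proposition 3(1) and (∗). (A more general statement is in [Vi2, §2.2].)

(2) By (1) and Lemma 2, each of these ideals contains $M_m$ or $N_m$ for every $m\geq1$. In the first case $M_m$ becomes zero. In the second, $M_m[1]$ becomes the cone of $b_m^{-1}a_m$, a map between twists of $\mathbf 1$. So all the generators in (M2) become Tate.

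(3) The objects with this property form a thick tensor subcategory. It contains every $S^v$, and it contains every $M_m$ by Lemma 2. ∎

## 5. Proof of the Theorem

By Proposition 3 and (4.2), each row of the following table satisfies the hypotheses of Proposition 1. Here $1\le n<\infty$.

| $I$ | $k$ | $y_1,\dots,y_r$ | $w$ | $w(\sigma)$ |
|---|---|---|---|---|
| $\mathfrak p_{n,0}$ | $\mathbb F_2$ | $\rho,\ x_i\ (i<n),\ x_n^{-1}$ | $w_{n-1}+w_n$ | $3\cdot2^{n-1}-4$ |
| $\mathfrak p_{n,1}$ | $\mathbb F_2[x_{n-1}^{\pm1}]$ | $\rho,\ x_i\ (i<n-1)$ | $w_{n-1}$ | $2^{n-1}-2$ |
| $\mathfrak p_{\infty,1}$ | $\mathbb F_2[\rho^{\pm1}]$ | $\tau$ | exponent of $\tau$ | $1$ |
| $\mathfrak p_{\infty,2}$ | $\Lambda$ | none | $0$ | $0$ |
| $\langle M_n\rangle$ | $\mathbb F_2$ | $\rho,\ x_i\ (i\le n)$ | $w_{n+1}$ | $2^{n+1}-2$ |

### The points

By Lemma 4(2) and Proposition 1, each ideal $I$ in the first four rows is prime. Moreover, it is the only prime containing $I$ at which none of the listed $y_j$ is invertible. Now let $\mathfrak p$ be any prime.

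*Case 1: $\rho$ is invertible at $\mathfrak p$.* Then $\mathfrak p\supseteq\mathfrak p_{\infty,1}$. If $\tau$ is not invertible at $\mathfrak p$, the third row gives $\mathfrak p=\mathfrak p_{\infty,1}$. Otherwise $\mathfrak p\supseteq\mathfrak p_{\infty,2}$, and the fourth row gives equality.

*Case 2: $\rho$ is not invertible at $\mathfrak p$, and some $M_n$ is not in $\mathfrak p$.* Take $n\geq1$ minimal. Since $M_n\otimes N_n=0$, we have $\mathfrak p\supseteq\langle M_{n-1},N_n\rangle=\mathfrak p_{n,0}$. By (∗), no $x_i$ with $i<n-1$ is invertible at $\mathfrak p$. By Proposition 3(2), neither is $x_n^{-1}$.

If $x_{n-1}$ is not invertible at $\mathfrak p$, the first row gives $\mathfrak p=\mathfrak p_{n,0}$. Otherwise $N_{n-1}\in\mathfrak p$ by Proposition 3(1). Then $\mathfrak p\supseteq\mathfrak p_{n,1}$, and the second row gives equality.

*Case 3: $\rho$ is not invertible at $\mathfrak p$, and $\mathfrak p$ contains every $M_n$.* By (∗), no $x_i$ is invertible at $\mathfrak p$. Let $A\in\mathfrak p$. By Lemma 4(3), $A$ is Tate modulo some $\langle M_n\rangle$. Proposition 1(2), applied to the last row, gives $A\in\langle M_n\rangle$. Hence $\mathfrak p=\mathfrak p_{\infty,0}$.

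Case 3 does occur. The element $\rho$ is invertible in no $R_n$, so $\operatorname{cone}\rho\notin\bigcup_n\langle M_n\rangle=\mathfrak p_{\infty,0}$. By (T1), some prime contains $\mathfrak p_{\infty,0}$ and omits $\operatorname{cone}\rho$. So $\mathfrak p_{\infty,0}$ is prime, and the list of primes is complete.

### The inclusions

The next table shows which of the objects $M_m$, $N_m$ $(m\ge0)$ and $\operatorname{cone}\rho$ lie in each prime.

| prime | contains $M_m$ for | contains $N_m$ for | contains $\operatorname{cone}\rho$ |
|---|---|---|---|
| $\mathfrak p_{n,0}$ | $m<n$ | $m\ge n$ | no |
| $\mathfrak p_{n,1}$ | $m<n$ | $m\ge n-1$ | no |
| $\mathfrak p_{\infty,0}$ | all $m$ | no $m$ | no |
| $\mathfrak p_{\infty,1}$ | all $m$ | no $m$ | yes |
| $\mathfrak p_{\infty,2}$ | all $m$ | all $m$ | yes |

The stated memberships follow from Lemmas 2 and 4(1). There are no others, for the following reasons.

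- If $M_n\in\mathfrak p_{n,1}$, then $R_{\mathfrak p_{n,1}}\subset\Lambda$ would contain $x_n$. This is impossible, as $w_{n-1}(x_n)<0$. So no $M_m$ with $m\ge n$ lies in $\mathfrak p_{n,1}$, or in the smaller prime $\mathfrak p_{n,0}$.
- If $M_m\in\mathfrak p$, then $N_m\in\mathfrak p$ exactly when $x_m$ is invertible at $\mathfrak p$. In the rings of the first table, elements of positive weight are not invertible. This settles the last two columns for $\mathfrak p_{n,0}$, $\mathfrak p_{n,1}$ and $\mathfrak p_{\infty,1}$.
- The prime $\mathfrak p_{\infty,0}$ is contained in $\mathfrak p_{\infty,1}$, and we have seen that it omits $\operatorname{cone}\rho$.

The table shows that the primes are distinct, which finishes part (1). Each prime is generated by objects in the table, so the inclusions can be read off:

- $M_{n-1}$ and $N_n$ both lie in exactly $\mathfrak p_{n,0}$, $\mathfrak p_{n,1}$, $\mathfrak p_{n+1,1}$ and $\mathfrak p_{\infty,2}$.
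- $M_{n-1}$ and $N_{n-1}$ both lie in exactly $\mathfrak p_{n,1}$ and $\mathfrak p_{\infty,2}$.
- The primes containing all the $M_m$ form the chain $\mathfrak p_{\infty,0}\subset\mathfrak p_{\infty,1}\subset\mathfrak p_{\infty,2}$.

This is part (2).

### The topology

Every prime $\mathfrak p\ne\mathfrak p_{\infty,0}$ is generated by one object $G$, the direct sum of its listed generators. So its set of generalisations is the open set $U(G)$.

Every $A\in\mathfrak p_{\infty,0}$ lies in some $\langle M_n\rangle$, and then $U(M_n)\subseteq U(A)$. So the sets
$$U(M_n)=\operatorname{Spc}\mathcal K\smallsetminus\{\mathfrak p_{m,0},\mathfrak p_{m,1}: 1\le m\le n\}$$
form a neighbourhood basis of $\mathfrak p_{\infty,0}$.

Hence a set $V$ is open if and only if it is closed under generalisation and, when it contains $\mathfrak p_{\infty,0}$, also contains some $U(M_n)$. A generalisation closed set containing $\mathfrak p_{\infty,0}$ contains all three points $\mathfrak p_{\infty,i}$. It therefore contains some $U(M_n)$ exactly when it is cofinite. Taking complements gives part (3).

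Finally, the open sets $U(N_m)$ increase strictly with $m$, so the space is not Noetherian. The longest chains of primes, such as $\mathfrak p_{1,0}\subset\mathfrak p_{1,1}\subset\mathfrak p_{\infty,2}$, have length $2$. So the Krull dimension is $2$. ∎

## 6. Remarks

**The definition of $\mathcal K$.** In [Sch, §3] the category is generated by twists of motives of quadrics, without closing under tensor products. This gives the same category. For $m\le n$ we have $M_m\otimes N_n=0$ by Lemma 2, so $M_m\otimes M_n$ is an extension of two twists of $M_m$.

**Restriction to Artin–Tate motives.** The objects $M_1$, $N_0$, $N_1$ and $\operatorname{cone}\rho$ are Artin–Tate. The second table shows exactly six membership patterns for them. The Artin–Tate spectrum has six points [BG1], so these patterns describe the fibres of the restriction map. Each of $\mathfrak p_{1,0},\mathfrak p_{1,1},\mathfrak p_{2,1},\mathfrak p_{\infty,1},\mathfrak p_{\infty,2}$ is a fibre by itself, and all other points form the sixth. This is the colouring of the picture in [Sch].

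**The shape of the space.** The rings $R_n$ and $R_{\mathfrak p_{n,0}}$ are the two charts of the blow-up of $\operatorname{Spec}R_{n-1}$ along the ideal $(\rho,\rho x_n)$. The zigzag in the picture thus reflects an infinite sequence of monomial blow-ups of the plane $\operatorname{Spec}\mathbb F_2[\rho,\tau]$, one for each Rost motive.
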